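\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[A unique trace without tracial rank zero]{A unique trace without tracial rank zero: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Brown proved that a simple inductive limit of residually finite dimensional C$^*$-algebras can have real rank zero, stable rank one, comparison, Riesz interpolation and a unique trace, and yet generate a non-hyperfinite factor. We give a short proof, in which the example is built from finite quotients of a free group by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

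Lin's classification theorem \cite{lin:classify} raised the problem of recognizing tracial rank zero from structural properties of a C$^*$-algebra. A simple, separable, unital algebra of tracial rank zero is known to have
\begin{itemize}
\item real rank zero and stable rank one;
\item Riesz interpolation in its ordered $K_0$-group;
\item the fundamental (tracial) comparison property: a projection $p$ is equivalent to a subprojection of $q$ whenever $\tau(p)<\tau(q)$ for all tracial states $\tau$;
\item a dense nest of residually finite dimensional (RFD) subalgebras.
\end{itemize}
References are collected in \cite[Section 1]{brown}. Brown showed that these properties do not characterize tracial rank zero \cite[Theorem 6.2.4]{brown:memoir}, by an example with more than one trace. The same memoir contains a simple quasidiagonal algebra with unique trace and non-hyperfinite GNS factor. He later obtained everything in a single example.

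\begin{thm}[Brown {\cite[Theorem 1.1]{brown}}]
\label{thm:main}
There is a simple, separable, unital C$^*$-algebra $A$ with the following properties. It is the closure of an increasing sequence of RFD subalgebras, and so is quasidiagonal. It has real rank zero, stable rank one, the fundamental (tracial) comparison property and Riesz interpolation. It has exactly one tracial state $\tau$, and $\pi_\tau(A)''$ is a II$_1$-factor which is not hyperfinite. In particular, $A$ is not of tracial rank zero.
\end{thm}

The only earlier proof we know of is Brown's. It begins with the theorem of Haagerup and Thorbj{\o}rnsen that $C^*_r(\F)$ is MF \cite{ht}. Real rank zero and comparison come from R{\o}rdam's work on UHF-stable algebras \cite{rordam} and Haagerup's theorem on quasitraces \cite{haagerup}. Stable rank one and interpolation come from approximate divisibility \cite{bkr}. Uniqueness of the trace is proved by computing the iterated connecting maps of an explicit inductive system.

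The proof below uses none of these theorems, and there are no connecting maps to compute. Instead of starting from an algebra which already has good properties, we acquire them along the way. At each stage we embed the current algebra in a \emph{new} product of matrix algebras, chosen so that finitely many given trace inequalities between projections hold in \emph{every} coordinate. They are then inequalities of ranks, so the product contains the partial isometries we want, and we adjoin them. This gives comparison in the limit, and simplicity, uniqueness of the trace and interpolation each follow in a few lines. Only the trace of $C^*_r(\F)$ has to be approximated by matrices, not its norm, and finite quotients of $\F$ do that.

Several ingredients are borrowed. Forcing simplicity by giving some weight to finite dimensional representations is the method of Goodearl \cite{goodearl} and Dadarlat \cite{dadarlat}. Keeping these weights summable, so that a free group factor survives in the limit, is taken from Brown \cite{brown:memoir, brown}. Adjoining countably many witnesses at a time is Blackadar's technique for separably inheritable properties \cite[II.8.5]{blackadar}. The use of finite quotients of $\F$ goes back at least to Wassermann \cite{wassermann}. Limits of finite dimensional traces, and their extension to products of matrix algebras, are treated by Musat and R{\o}rdam \cite[Section 2]{mr}. Our contribution is the repeated change of embedding which lets these elementary ingredients prove the whole theorem.

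Section \ref{sec:properties} lists four requirements on an increasing sequence of algebras, Section \ref{sec:enough} deduces Theorem \ref{thm:main} from them, and Section \ref{sec:how} builds the sequence.

\section{The Construction: Four Requirements}
\label{sec:properties}

\subsection*{Conventions and notation}

The algebras, inclusions and representations in the construction are all unital. A \emph{trace} is a positive tracial functional, not necessarily a state. It is extended to matrices by summing over the diagonal. The usual trace on the $d\times d$ matrices $M_d$ is written $\Tr$, so the value of $\Tr$ on a projection is its rank.

A projection \emph{over} $B$ is a projection in some $M_r(B)$. We write $p\precsim q$ over $B$ if $v^*v=p$ and $vv^*\le q$ for a rectangular matrix $v$ with entries in $B$. Two standard perturbation facts will be used. Over a separable algebra there are only countably many equivalence classes of projections. A projection over the closure of an increasing union of C$^*$-algebras is equivalent to a projection over one of them.

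\subsection*{The sequence and its properties}

We will construct separable RFD algebras
$$A_1\subset A_2\subset A_3\subset\cdots$$
and traces $\tau_n$ on $A_n$ with $\tau_n(1)=1-2^{-n}$. As soon as $A_n$ has been built, we fix a list $p_{n,1},p_{n,2},\ldots$ representing all equivalence classes of projections over $A_n$, and put
$$F_n=\{p_{i,j}: i,j\le n\}.$$
This is a finite set of projections over $A_n$, and $F_n\subset F_{n+1}$. The requirements are these:
\begin{enumerate}
\item $A_1$ is generated by a unitary representation $g\mapsto u_g$ of the free group $\F$, and $\tau_1(u_g)=0$ for $g\ne1$.
\item $\tau_{n+1}|_{A_n}-\tau_n$ is a faithful trace on $A_n$.
\item Each $x\in A_n$ is a limit of invertible elements of $A_{n+1}$, which can be taken self-adjoint if $x$ is.
\item If $p,q\in F_n$ and $\tau_{n+1}(p)<\tau_{n+1}(q)$, then $p\precsim q$ over $A_{n+1}$.
\end{enumerate}

\section{Why they are enough}
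\label{sec:enough}

Let $A$ be the completion of $\bigcup A_n$. It is separable and unital, and the $A_n$ form a dense nest of RFD subalgebras. As usual this implies quasidiagonality, since finite dimensional representations of $A_n$ extend to unital completely positive maps on $A$ (see \cite[Chapter 7]{bo}).

By (2), for positive $x\in A_m$ the sequence $(\tau_n(x))_{n\ge m}$ increases, and it is bounded by $\|x\|$. Hence
$$\tau(x)=\lim_{n\to\infty}\tau_n(x)\qquad \Big(x\in\bigcup A_m\Big)$$
extends to a tracial state on $A$. By (2) again, $\tau$ is faithful on each $A_n$ and $\tau|_{A_1}\ge\tau_1$. In particular $\tau(p)>0$ for every nonzero projection $p$ over $A$.

\subsection*{Real rank zero and stable rank one}

By (3), the invertible elements are dense in $A$, and the invertible self-adjoint elements are dense among the self-adjoint ones. These are the two definitions.

We will use two standard consequences of real rank zero \cite[Theorem 2.6]{bp}: every self-adjoint element is a limit of self-adjoint elements with finite spectrum, and every nonzero hereditary subalgebra contains a nonzero projection.

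Note also that $A$ has nonzero projections of arbitrarily small trace. Indeed, the $u_g$ are linearly independent by (1), so $A$ is infinite dimensional and has a self-adjoint element with infinite spectrum. Its approximants with finite spectrum supply arbitrarily many orthogonal nonzero projections.

\subsection*{Comparison}

\begin{prop}
\label{prop:comp}
If $p,q$ are projections over $A$ and $\tau(p)<\tau(q)$, then $p\precsim q$ over $A$.
\end{prop}

\begin{proof}
Passing to equivalent projections, we may assume that $p,q\in F_n$ for all large $n$. By the definition of $\tau$, we also have $\tau_{n+1}(p)<\tau_{n+1}(q)$ for all large $n$. Now apply (4).
\end{proof}

\subsection*{Simplicity}

A nonzero closed ideal contains a nonzero projection $p$. Choose $b\in\mathbb N$ with $b\,\tau(p)>1$. Then $1\precsim p^{\oplus b}$ by Proposition \ref{prop:comp}, so the ideal contains $1$.

\subsection*{Uniqueness of the trace}

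Let $\gamma$ be a tracial state on $A$ and $p\in A$ a projection. If $a,b\in\mathbb N$ and $\tau(p)<a/b$, then $p^{\oplus b}\precsim 1^{\oplus a}$, so $\gamma(p)\le a/b$. Thus $\gamma(p)\le\tau(p)$, and the same inequality for $1-p$ gives equality. Projections span a dense subspace of $A$, so $\gamma=\tau$.

\subsection*{Riesz interpolation}

By Proposition \ref{prop:comp}, and because nonzero projections have positive trace, distinct elements $g,h\in K_0(A)$ satisfy $g\le h$ exactly when $\tau(g)<\tau(h)$. Suppose $g_i\le h_j$ for $i,j\in\{1,2\}$. If some $g_i$ equals some $h_j$, that element interpolates. Otherwise, after relabelling,
$$\tau(g_2)\le\tau(g_1)<\tau(h_1)\le\tau(h_2).$$
Take a projection $e$ with $0<\tau(e)<\tau(h_1)-\tau(g_1)$. Then $g_1+[e]$ interpolates.

\subsection*{The factor is not hyperfinite}

Since $\tau$ is the only tracial state, $M=\pi_\tau(A)''$ is a finite factor. It is infinite dimensional, hence of type II$_1$. Let $N=\pi_\tau(A_1)''$.

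As $\tau_1\le\tau|_{A_1}$, the GNS representation of $\tau_1$ is equivalent to a subrepresentation of $\pi_\tau|_{A_1}$. By (1), it carries $g\mapsto u_g$ to the left regular representation of $\F$. Restriction to the corresponding subspace is a normal $*$-homomorphism of $N$ onto the group factor $L(\F)$. So $L(\F)$ is a direct summand of $N$.

The rest is the classical obstruction of Schwartz \cite{schwartz}. A hyperfinite von Neumann algebra is injective (see \cite[IV.2]{blackadar}; we do not need Connes' converse). If $M$ were injective, then $N$ would be too, being the range of a trace-preserving conditional expectation on $M$ \cite[Lemma 1.5.11]{bo}. So would its summand $L(\F)$. A conditional expectation $B(\ell^2(\F))\to L(\F)$, composed with the trace, would then restrict to an invariant mean on $\ell^\infty(\F)$. As $\F$ is not amenable, $M$ is not hyperfinite.

\subsection*{The tracial rank is not zero}

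We recall why this follows. Suppose that $A$ has tracial rank zero. Fix finitely many contractions $x_i\in A$, a number $\varepsilon>0$ and a nonzero projection $e\in A$ with $\tau(e)<\varepsilon^2$. The definition \cite{lin:classify} provides a finite dimensional subalgebra $D\subset A$, with its own unit $f$, such that
$$\|fx_i-x_if\|<\varepsilon,\qquad \operatorname{dist}(fx_if,D)<\varepsilon,\qquad 1-f\precsim e.$$
Since $x_i-fx_if=(1-f)x_i+fx_i(1-f)$, each $x_i$ is within $3\varepsilon$ of $D$ in the norm $\|x\|_2=\tau(x^*x)^{1/2}$. As $A$ is $\|\cdot\|_2$-dense in $M$, every finite subset of $M$ can be approximated in this norm from a finite dimensional subalgebra. A II$_1$-factor with separable predual and this property is hyperfinite \cite[Chapter 4]{mvn}, a contradiction.

\section{How to meet them}
\label{sec:how}

\subsection*{A cone of traces}

For a separable RFD algebra $B$, let $\C(B)$ be the weak-$*$ closure of the set of traces $\frac1m\Tr\circ\pi$, where $m\in\mathbb N$ and $\pi$ is a finite dimensional representation of $B$. The following facts are well known (cf.\ \cite[Section 2]{mr}).

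\begin{lem}
\label{lem:cone}
The set $\C(B)$ is a convex cone and contains a faithful tracial state. Each of its elements is the pointwise limit of a sequence $\frac1{m_k}\Tr\circ\pi_k$.
\end{lem}

\begin{proof}
The traces $\frac1m\Tr\circ\pi$ are closed under sums and positive rational multiples, as one sees by taking common denominators and direct sums of representations. So their closure is a convex cone. If $(\theta_k)$ is a separating sequence of finite dimensional representations, then $\sum_{k\ge1}2^{-k}(\dim\theta_k)^{-1}\Tr\circ\theta_k$ is a faithful tracial state in $\C(B)$. Sequences suffice because the norm of a trace is its value at $1$, and bounded subsets of $B^*$ are weak-$*$ metrizable.
\end{proof}

We build $(A_n,\tau_n)$ by induction, with the extra hypothesis that $\tau_n\in\C(A_n)$. Products of matrix algebras below consist of bounded sequences. Every C$^*$-subalgebra of such a product is RFD.

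\subsection*{The first algebra}

Since $\F$ is residually finite, it has a decreasing sequence of normal subgroups $\Gamma_k$, of finite index $d_k$, with trivial intersection. Let $\lambda_k$ be the translation representation of $\F$ on $\ell^2(\F/\Gamma_k)$, and put
$$u_g=(\lambda_k(g))_k\in\prod_k M_{d_k},\qquad A_1=C^*(u_g:g\in\F).$$
Let $\tau_1\in\C(A_1)$ be a weak-$*$ cluster point of the traces $x\mapsto\frac1{2d_k}\Tr(x_k)$. Then $\tau_1(1)=\frac12$. If $g\ne1$, then for large $k$ translation by $g$ has no fixed point in $\F/\Gamma_k$, so $\Tr(\lambda_k(g))=0$. This gives (1).

\subsection*{From $A_n$ to $A_{n+1}$}

Choose a faithful tracial state $\rho\in\C(A_n)$ and set
$$\sigma=\tau_n+2^{-n-1}\rho.$$
By Lemma \ref{lem:cone}, there are representations $\pi_k\colon A_n\to M_{r_k}$ and integers $m_k\ge1$ such that $\frac1{m_k}\Tr\circ\pi_k\to\sigma$ pointwise. Since $F_n$ is finite, we can discard finitely many terms of this sequence and arrange that, for $p,q\in F_n$,
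\begin{equation}
\label{eq:rank}
\sigma(p)<\sigma(q)\quad\Longrightarrow\quad \operatorname{rank}\pi_k(p)<\operatorname{rank}\pi_k(q)\ \text{ for every } k.
\end{equation}
The remaining $\pi_k$ still separate points, because their traces $\frac1{m_k}\Tr\circ\pi_k$ still converge to the faithful trace $\sigma$. So $x\mapsto(\pi_k(x))_k$ identifies $A_n$ with a subalgebra of
$$P=\prod_k M_{r_k}.$$
We now pick countably many elements of $P$, one coordinate at a time.

\emph{Partial isometries.} Let $p,q\in F_n$ with $\sigma(p)<\sigma(q)$. By \eqref{eq:rank} there are matrices $v_k$ with $v_k^*v_k=\pi_k(p)$ and $v_kv_k^*\le\pi_k(q)$. They are contractions, so they form a matrix $v$ over $P$ with $v^*v=p$ and $vv^*\le q$.

\emph{Unitaries.} Fix a countable dense set $S\subset A_n$ which contains a dense subset of the self-adjoint elements. For $x\in S$, polar decomposition in each coordinate gives a unitary $w\in P$ with $x=w|x|$. If $x=x^*$, we take $w_k=\operatorname{sgn}(\pi_k(x))$, with $\operatorname{sgn}(0)=1$, so that $w=w^*$. For every $\varepsilon>0$ the element
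$$x+\varepsilon w=w(|x|+\varepsilon)$$
is invertible, and it is self-adjoint if $x$ is.

Let $A_{n+1}\subset P$ be generated by $A_n$, the entries of the matrices $v$, and the unitaries $w$. It is separable and RFD, and (3) holds. The traces $x\mapsto\frac1{m_k}\Tr(x_k)$ on $A_{n+1}$ have norms $r_k/m_k\to\sigma(1)$, so they have a weak-$*$ cluster point $\tau_{n+1}\in\C(A_{n+1})$. On $A_n$ they converge to $\sigma$, and therefore
$$\tau_{n+1}|_{A_n}=\sigma=\tau_n+2^{-n-1}\rho.$$
This gives (2) and $\tau_{n+1}(1)=1-2^{-n-1}$, and the matrices $v$ give (4). The induction is complete, and Theorem \ref{thm:main} is proved.

\end{document}
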